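\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\parskip \medskipamount

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bt}{\boldsymbol{\theta}}

\title{Asymptotically Optimal Odd Covers of Complete Hypergraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
 The `odd cover number' $b_r(n)$ is the least number of complete $r$-partite $r$-graphs on an $n$-set such that every $r$-set is an edge of an odd number of them. It is known exactly for $r=2$ and $r=3$. For $r=2s\ge4$, Leader and Tan gave an upper bound of about $2^{-s}\binom ns$, while a rank argument gives a lower bound of about $\binom ns/\binom{2s}s$.

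 We determine $b_r(n)$ asymptotically for every $r$: writing $s=\lfloor r/2\rfloor$, we show that $b_r(n)=\binom ns/\binom{2s}s+O(n^{s-\delta})$ for some $\delta=\delta(r)>0$. For example, $b_4(n)$ and $b_5(n)$ are both $(1+o(1))n^2/12$.

 It follows that, for every $r$, the odd cover number is asymptotically at most half of the Graham--Pollak partition number. This settles, in all uniformities, a question of Buchanan, Clifton, Culver, Nie, O'Neill, Rombach and Yin.
\end{abstract}

\section{Introduction}

Given disjoint sets $A_1,\ldots,A_r$, the \emph{complete $r$-partite $r$-graph} with these classes has as its edges the $r$-sets containing one point from each class. An \emph{odd cover} of an $r$-graph $H$ is a family of complete $r$-partite $r$-graphs in which the edges of $H$ appear an odd number of times and all other $r$-sets an even number of times. We write $b(H)$ for the least size of such a family, and $b_r(n)=b(K_n^{(r)})$ for the \emph{odd cover number} of the complete $r$-graph on $n$ vertices.

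The problem for graphs is due to Babai and Frankl~\cite{babai}, who showed that $b_2(n)\ge\lfloor n/2\rfloor$. After work of Radhakrishnan, Sen and Vishwanathan~\cite{radhakrishnan} and of Buchanan, Clifton, Culver, Nie, O'Neill, Rombach and Yin~\cite{buchanan}, it was proved by Leader and Tan~\cite{leadertan}, and independently by Buchanan, Clifton, Culver, Frankl, Nie, Ozeki, Rombach and Yin~\cite{buchanan2}, that
\begin{equation}\label{eqn_graph}
 b_2(n)=(n+1)/2\qquad\text{for all odd }n\ge3.
\end{equation}
Leader and Tan obtained this from their theorem that $b_3(n)=n/2$ for even $n$. Recently Huang, Yang and Chen~\cite{huang} found all the remaining values of $b_2(n)$ and $b_3(n)$.

For $r\ge4$ even the leading constant has been unknown. Put $s=\lfloor r/2\rfloor$. A standard rank argument shows that $b_r(n)\ge(1+o(1))\binom ns/\binom{2s}s$. The best upper bound that we know of is that of Leader and Tan~\cite{leadertan}, namely $b_{2s}(n)\le(2^{-s}+o(1))\binom ns$. So for $r=4$ the constant lies between $1/6$ and $1/4$, and in general the two bounds differ by a factor that is exponential in $r$.

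Our aim is to close this gap. We will show that for every $r$ there is a $\delta>0$ such that
$$b_r(n)=\frac{1}{\binom{2s}{s}}\binom ns+O(n^{s-\delta}).$$

One reason for studying odd covers is the comparison with the Graham--Pollak problem. Let $f_r(n)$ be the least number of complete $r$-partite $r$-graphs that \emph{partition} $K_n^{(r)}$, so that $b_r(n)\le f_r(n)$. Graham and Pollak~\cite{graham} proved that $f_2(n)=n-1$, and Alon~\cite{alon} proved that $f_3(n)=n-2$ and that
\begin{equation}\label{eqn_alon}
 f_r(n)\ge(1+o(1))\frac{2}{\binom{2s}{s}}\binom ns.
\end{equation}
The asymptotics of $f_r(n)$ are open for $r\ge4$; see \cite{cioaba,lmt,leadertan2,babu} for further bounds. It was asked in~\cite{buchanan} whether the strict inequality $b_r(n)<f_r(n)$, which holds for graphs on at least five vertices, persists in higher uniformities. Leader and Tan~\cite{leadertan} showed that it does for $r=3$ and $r=4$ when $n$ is large. Our result, together with~\eqref{eqn_alon}, gives $b_r(n)\le(1/2+o(1))f_r(n)$ for every $r$.

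Let us describe the idea. In the rank argument, a complete $2s$-partite $2s$-graph contributes one dimension for each of the $\binom{2s}s$ ways to select $s$ of its classes. The earlier constructions multiply together odd covers of $s$ graphs. In such a product the classes come in $s$ pairs, and only the $2^s$ selections that take one class from each pair are of any use. We superimpose many vertex-disjoint products, with their classes paired in different ways, so that almost nothing is wasted. This creates unwanted edges, of two kinds. We arrange that those of one kind cancel, by orthogonality of characters, and that those of the other kind are cheap to remove. The plan of merging disjoint products and then correcting the cross terms comes from fast matrix multiplication: it is Pan's `trilinear aggregation'~\cite{pan} (see also Sch\"onhage~\cite{schonhage}).

In Section~\ref{sec_lower} we give the lower bound and reduce to even $r$. The main construction is in Section~\ref{sec_matchings}, and we apply it to complete hypergraphs in Section~\ref{sec_complete}. Throughout, $r$ and $s$ are fixed, implied constants may depend on them, and we write $\kappa=\binom{2s}s$.

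\section{Lower bounds and odd uniformities}\label{sec_lower}

The two lemmas in this section are not new, but we include their short proofs. The first is a mod $2$ form of the rank arguments of Alon~\cite{alon} and of Nisan and Wigderson~\cite{nisan}; see also~\cite{buchanan}.

\begin{lemma}\label{lemma_lower}
 For all $n\ge2s$ we have $\kappa\, b_{2s}(n)\ge\binom ns-\sum_{i<s}\binom ni$.
\end{lemma}
\begin{proof}
 For a $2s$-graph $H$ on $[n]$, let $M_H$ be the matrix over $\F_2$, indexed by the $s$-subsets of $[n]$, whose $(A,B)$ entry is $1$ if and only if $A\cup B$ is an edge of $H$. Suppose that $H$ is complete $2s$-partite. For an $s$-set $X\subset[2s]$, let $u_X$ be the indicator vector of the $s$-sets that have one point in each of the classes indexed by $X$. Then $M_H=\sum_Xu_Xu_{X^c}^T$, which has rank at most $\kappa$.

 It follows that the matrix $M$ of $K_n^{(2s)}$ has rank at most $\kappa\,b_{2s}(n)$. On the other hand, the $(A,B)$ entry of $M$ is congruent to $2^{|A\cap B|}=\sum_{i=0}^s\binom{|A\cap B|}i$. The $i$th term of this sum defines a matrix of rank at most $\binom ni$, and the term $i=s$ defines the identity matrix. So $M$ has rank at least $\binom ns-\sum_{i<s}\binom ni$.
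\end{proof}

The next identity is stated by Huang, Yang and Chen~\cite{huang}, who give the proof for $s=1$. Their argument works in general.

\begin{lemma}\label{lemma_odd}
 For all $n\ge2s$ we have $b_{2s+1}(n+1)=b_{2s}(n)$.
\end{lemma}
\begin{proof}
 Taking the link of a vertex in each member of an odd cover shows that $b_{2s+1}(n+1)\ge b_{2s}(n)$.

 Conversely, take an odd cover of $K_n^{(2s)}$ on $[n]$. Extend each member $H$ to a complete $(2s+1)$-partite $(2s+1)$-graph $H'$, whose new class consists of the points of $[n+1]$ that lie in no class of $H$. A $(2s+1)$-set $e$ contains exactly one edge of $H$ if $e\in H'$, and otherwise it contains none or two. Hence the number of $H'$ having $e$ as an edge is congruent mod $2$ to the number of $2s$-subsets of $e\cap[n]$. This number is $1$ or $2s+1$, and so is odd.
\end{proof}

\section{Odd covers of products of matchings}\label{sec_matchings}

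From now on $s\ge2$. We identify a hypergraph with the polynomial $\sum_e\prod_{v\in e}x_v$ over $\F_2$, where $e$ runs over its edges. Thus addition is symmetric difference, and a complete $r$-partite $r$-graph is a product of $r$ linear forms with disjoint supports. (We allow empty classes.) We have $b(G+H)\le b(G)+b(H)$, and if $G$ and $H$ have disjoint vertex sets then $b(GH)\le b(G)b(H)$. A \emph{blow-up} of $H$ is obtained by replacing its vertices by disjoint sets, and each $x_v$ by the sum of the variables of the corresponding set. Blowing up does not increase $b(H)$.

Let $P_k$ be the product of $s$ vertex-disjoint matchings with $k$ edges each, and let $tP_k$ be the union of $t$ vertex-disjoint copies of $P_k$. This $2s$-graph has $tk^s$ edges. In this section we show that, for suitable $t$ and $k$, an odd cover needs only about $2^s/\kappa$ members per edge.

\begin{thm}\label{theorem_matchings}
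 There is an $\eta>0$ with the following property. For every sufficiently large power $N$ of $7$, there are positive integers $t\le N$ and $k\le N^{12s^2}$ such that
 $$b(tP_k)\le\bigl(1+O(N^{-\eta})\bigr)\frac{2^s}{\kappa}\,tk^s.$$
\end{thm}

We need two lemmas, one for each kind of unwanted edge. The first uses the following quantitative form of the R\"odl nibble. It is a weakening of a theorem of Kostochka and R\"odl~\cite{kostochka} (see also \cite[Theorem~1.2]{kang}).

\begin{thm}[Kostochka and R\"odl]\label{theorem_nibble}
 For all $m\ge3$ and $0<\varepsilon<1$ there are $\alpha>0$ and $D_0$ such that the following holds. Let $G$ be an $m$-uniform $D$-regular hypergraph with $D\ge D_0$, in which any two vertices lie in at most $D^{1-\varepsilon}$ common edges. Then $G$ has a matching that covers all but a proportion at most $D^{-\alpha}$ of its vertices.
\end{thm}

Let $N=7^L$ with $L\ge s$, and let $Q=\{1,2,4\}$ be the group of nonzero squares in $\F_7$. Note that $\F_7^*$ is the disjoint union of $Q$ and $-Q$. A \emph{frame} $F$ consists of
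\begin{itemize}
 \item a bijection $a\mapsto(j(a),\sigma(a))$ from $[2s]$ to $\Z_s\times\{1,-1\}$, and
 \item linearly independent vectors $\lambda_j\in\F_7^L$, one for each $j\in\Z_s$.
\end{itemize}
So a frame splits $[2s]$ into $s$ ordered pairs and attaches a vector to each pair. A set $X\subset[2s]$ is a \emph{transversal} of $F$ if it contains exactly one point from each pair. The \emph{tile} of $F$ is
$$T(F)=\Bigl\{\Bigl(X,\ \sum_{a\in X}\sigma(a)h_a\lambda_{j(a)}\Bigr)\colon X\text{ a transversal of }F,\ h_a\in Q\text{ for all }a\in X\Bigr\}.$$
It is a subset of $\Omega=[2s]^{(s)}\times(\F_7^L\setminus\{0\})$, where $[2s]^{(s)}$ is the family of $s$-subsets of $[2s]$.

It is useful to have a second description. For $c\in(\F_7^*)^{\Z_s}$, put
$$X(c)=\{a\colon\sigma(a)c_{j(a)}\in Q\},\qquad\gamma(c)=\sum_jc_j\lambda_j.$$
Then $T(F)$ consists of the $6^s$ distinct points $(X(c),\gamma(c))$. The group $\F_7^*$ acts freely on $\Omega$, with $u$ sending $(X,\gamma)$ to $(X,u\gamma)$ if $u\in Q$ and to $(X^c,u\gamma)$ if $u\notin Q$. On $T(F)$ this action just replaces $c$ by $uc$. So each tile is a union of $6^{s-1}$ orbits, and in particular
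\begin{equation}\label{eqn_symmetry}
 (X^c,\gamma)\in T(F)\quad\text{implies}\quad(X,-\gamma)\in T(F).
\end{equation}

\begin{lemma}\label{lemma_tiles}
 There is an $\eta\in(0,1)$ such that, for large $N$, there are $t$ frames with pairwise disjoint tiles, where $(1-O(N^{-\eta}))\kappa N/6^s\le t\le\kappa N/6^s$.
\end{lemma}
\begin{proof}
 Let $G$ be the $6^{s-1}$-uniform hypergraph whose vertices are the $\kappa(N-1)/6$ orbits and whose edges are the distinct tiles. The natural action of $S_{2s}\times GL_L(\F_7)$ on $\Omega$ is transitive, commutes with the action of $\F_7^*$, and permutes the tiles. Hence $G$ is regular, of degree $D$ say.

 There are $\Theta(N^s)$ frames. The vectors $\gamma(c)$ span the same $s$-dimensional space as the $\lambda_j$, so each tile arises from only $O(1)$ frames. Thus $G$ has $\Theta(N^s)$ edges, and $D=\Theta(N^{s-1})$.

 Now let $(X,\gamma)$ and $(X',\gamma')$ lie in different orbits. If both belong to $T(F)$, then they correspond to vectors $c$ and $c'$ that are not multiples of one another. There are $O(1)$ choices for $c$, $c'$ and the bijection of $F$. For each choice, the equations $\sum c_j\lambda_j=\gamma$ and $\sum c'_j\lambda_j=\gamma'$ have exactly $N^{s-2}$ solutions $(\lambda_j)$. So two vertices of $G$ lie in $O(N^{s-2})$ common edges, which is less than $D^{1-1/s}$ for large $N$. The result now follows from Theorem~\ref{theorem_nibble}.
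\end{proof}

We turn to the second lemma. Given a list $(i_1,j_1),\ldots,(i_{2s},j_{2s})$ of elements of $[t]\times\Z_s$, let $m(i,j)$ be the number of times that $(i,j)$ occurs in it. Call the list \emph{balanced} if, for each $i$, the number $m(i,j)$ does not depend on $j$. In a balanced list, either all of the $i_a$ are equal, or they take exactly two values, each of which occurs once with every $j\in\Z_s$.

\begin{lemma}\label{lemma_partitions}
 Let $t\ge1$ and $\ell=\lceil16s^2\ln(3st)\rceil$. There is a set $I$ of size $s\ell$, and for each $i\in[t]$ a partition of $I$ into $\ell$-sets $S(i,j)$, $j\in\Z_s$, with the following property. For every unbalanced list, at least $\ell/(2s)$ points of $I$ belong to $S(i_a,j_a)$ for at most one $a\in[2s]$.
\end{lemma}
\begin{proof}
 Let $I=[\ell]\times\Z_s$. Choose $\tau(i,p)\in\Z_s$ uniformly and independently for $i\in[t]$ and $p\in[\ell]$, and set $S(i,j)=\{(p,y)\colon y+\tau(i,p)=j\}$.

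 Fix an unbalanced list. The number of $a$ with $(p,y)\in S(i_a,j_a)$ is
 $$\mu_p(y)=\sum_im(i,y+\tau(i,p)).$$
 Call $p$ \emph{good} if $\mu_p(0)\ne2$. Since $\sum_y\mu_p(y)=2s$, for each good $p$ there is a $y$ with $\mu_p(y)\le1$. So it is enough to have $\ell/(2s)$ good values of $p$.

 Choose $i_0$ such that $m(i_0,\cdot)$ is not constant. Once the $\tau(i,p)$ with $i\ne i_0$ are fixed, $\mu_p(0)$ is a non-constant function of $\tau(i_0,p)$. Hence $p$ is good with probability at least $1/s$, and these events are independent for different $p$. By Chernoff's inequality, the probability that fewer than $\ell/(2s)$ values are good is at most $e^{-\ell/(8s)}\le(3st)^{-2s}$. As there are only $(st)^{2s}$ lists, some choice of $\tau$ works for all the unbalanced ones.
\end{proof}

Finally, we need some $0$--$1$ functions on $\F_7$ whose Fourier transforms are supported on $Q$; they are words of the binary simplex code of length $7$. Let $\zeta\in\F_8$ be a root of $x^3+x^2+1$, so that $\zeta$ has order $7$, and let $\Theta=\{\zeta,\zeta^2,\zeta^4\}$ be the set of all three roots. Write $\Tr(x)=x+x^2+x^4$ for the trace from $\F_8$ to $\F_2$. The roots have sum $1$ and their pairwise products have sum $0$. So for $\theta,\theta'\in\Theta$, the trace $\Tr(\theta\theta')$ is $1$ if $\theta=\theta'$ and $0$ otherwise. For $\theta\in\Theta$, define $g_\theta\colon\F_7\to\F_2$ by
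\begin{equation}\label{eqn_g}
 g_\theta(y)=\Tr(\theta\zeta^y)=\sum_{h\in Q}\theta^h\zeta^{hy}.
\end{equation}
The sum $\sum_{y\in\F_7}\zeta^{hy}$ is $1$ if $h=0$, and is $0$ for all other $h\in\F_7$. Hence
\begin{equation}\label{eqn_dual}
 \sum_{y\in\F_7}g_\theta(y)g_{\theta'}(-y)=\Tr(\theta\theta')=
 \begin{cases}1&\text{if }\theta=\theta',\\0&\text{otherwise.}\end{cases}
\end{equation}

\begin{proof}[Proof of Theorem~\ref{theorem_matchings}]
 Let $F_1,\ldots,F_t$ be the frames given by Lemma~\ref{lemma_tiles}, with $F_i$ consisting of the bijection $a\mapsto(j^i(a),\sigma^i(a))$ and the vectors $\lambda_{i,j}$. Take $\ell$, $I$ and the sets $S(i,j)$ from Lemma~\ref{lemma_partitions}, and put $k=3\cdot2^\ell$. Then $t\le N$, and since $16\ln2<12$ we have $k\le N^{12s^2}$ for large $N$.

 Our vertices are the quadruples $(i,a,\theta,\phi)$, where $i\in[t]$, $a\in[2s]$, $\theta\in\Theta$, and $\phi$ is a function from $S(i,j^i(a))$ to $\{0,1\}$. We write $x(i,a,\theta,\phi)$ for the corresponding variable. If $a$ and $a'$ form the $j$th pair of $F_i$, let $M(i,j)$ be the matching that joins $(i,a,\theta,\phi)$ to $(i,a',\theta,\phi)$ for all $\theta$ and $\phi$. These matchings are vertex-disjoint and have $k$ edges each, so we may take
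 $$tP_k=\sum_{i\in[t]}\prod_{j\in\Z_s}M(i,j).$$

 For $z\in\F_7^L$ and $\xi\colon I\to\{0,1\}$, let $H(z,\xi)$ be the complete $2s$-partite $2s$-graph whose $a$th class consists of the vertices $(i,a,\theta,\phi)$ such that
 $$\phi\text{ is the restriction of }\xi\text{ to }S(i,j^i(a))\qquad\text{and}\qquad g_\theta\bigl(\sigma^i(a)\,\lambda_{i,j^i(a)}\cdot z\bigr)=1.$$
 The classes are disjoint, as their vertices have different second coordinates. We claim that the sum of these $N2^{s\ell}$ hypergraphs differs from $tP_k$ by a hypergraph with an odd cover of size at most $2^{s\ell}$.

 Given $\bi=(i_a)\in[t]^{2s}$ and $\bt=(\theta_a)\in\Theta^{2s}$, write $j_a=j^{i_a}(a)$, $\sigma_a=\sigma^{i_a}(a)$ and $S_a=S(i_a,j_a)$. Expanding each $H(z,\xi)$ as a product of linear forms gives
 \begin{equation}\label{eqn_expand}
  \sum_{z,\xi}H(z,\xi)=\sum_{\bi,\bt}\epsilon(\bi,\bt)R(\bi,\bt),
 \end{equation}
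 where
 $$\epsilon(\bi,\bt)=\sum_z\prod_{a=1}^{2s}g_{\theta_a}(\sigma_a\lambda_{i_a,j_a}\cdot z)\in\F_2,\qquad
 R(\bi,\bt)=\sum_\xi\prod_{a=1}^{2s}x(i_a,a,\theta_a,\xi|_{S_a}).$$
 We split the terms into three cases, according to the list $(i_a,j_a)_{a\in[2s]}$.

 \emph{Case 1: all of the $i_a$ are equal, to $i$ say.}
 As the $\lambda_{i,j}$ are linearly independent, the vector $(\lambda_{i,j}\cdot z)_{j\in\Z_s}$ takes each value exactly $7^{L-s}$ times, and this number is odd. So $\epsilon(\bi,\bt)$ is a product of $s$ sums of the form~\eqref{eqn_dual}, one for each pair of $F_i$. It equals $1$ if $\theta_a=\theta_{a'}$ for every pair $\{a,a'\}$ of $F_i$, and $0$ otherwise. Also, since the sets $S(i,j)$ partition $I$, the restrictions of $\xi$ to them vary independently. Summing over $\bt$, we obtain exactly $\prod_jM(i,j)$. Thus the terms in this case add up to $tP_k$.

 \emph{Case 2: the list is balanced, and the $i_a$ take two values $i\ne i'$.}
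 Here $X=\{a\colon i_a=i\}$ is a transversal of $F_i$, and $X^c$ is a transversal of $F_{i'}$. Consider the product in the definition of $\epsilon(\bi,\bt)$, as a function of $z$. By~\eqref{eqn_g}, the product of the factors with $a\in X$ is an $\F_8$-linear combination of functions $\zeta^{\gamma\cdot z}$ with $(X,\gamma)\in T(F_i)$. Likewise, the product of the other factors is a combination of functions $\zeta^{\gamma'\cdot z}$ with $(X^c,\gamma')\in T(F_{i'})$. By~\eqref{eqn_symmetry}, any such $\gamma'$ satisfies $(X,-\gamma')\in T(F_{i'})$. The two tiles are disjoint, so $\gamma+\gamma'\ne0$, and therefore $\sum_z\zeta^{(\gamma+\gamma')\cdot z}=0$. Hence $\epsilon(\bi,\bt)=0$.

 \emph{Case 3: the list is unbalanced.}
 Let $Z$ be the set of points of $I$ that lie in $S_a$ for at most one $a$, so that $|Z|\ge\ell/(2s)$. In the sum defining $R(\bi,\bt)$, fix $\xi$ outside $Z$ and sum over its values on $Z$. If some point of $Z$ lies in no $S_a$, then the result is $0$. Otherwise the sets $Z\cap S_a$ partition $Z$, and the sum factorises as a product of $2s$ linear forms, the $a$th of which involves only vertices with second coordinate $a$. This product is a complete $2s$-partite $2s$-graph. It follows that $b(R(\bi,\bt))\le2^{s\ell-|Z|}$. There are at most $(3t)^{2s}$ choices of $(\bi,\bt)$, so the sum of the terms in this case has an odd cover of size at most
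 $$(3t)^{2s}\,2^{s\ell-\ell/(2s)}\le(3t)^{2s}(3st)^{-8s\ln2}\,2^{s\ell}\le2^{s\ell}.$$

 This proves the claim, and so
 $$b(tP_k)\le(N+1)2^{s\ell}=(N+1)(k/3)^s.$$
 By Lemma~\ref{lemma_tiles} we have $N+1\le(1+O(N^{-\eta}))6^st/\kappa$, and the theorem follows.
\end{proof}

\section{Odd covers of complete $r$-graphs}\label{sec_complete}

It remains to assemble $K_n^{(2s)}$ from blow-ups of $tP_k$. We will use the well-known crude bound
\begin{equation}\label{eqn_crude}
 b_r(n)\le n^{\lfloor r/2\rfloor}.
\end{equation}
To see this, order the vertices, and note that the $r$-sets with given second, fourth, sixth, \ldots\ elements form a complete $r$-partite $r$-graph (see~\cite{cioaba}). For $r=0$ we regard the constant polynomial $1$ as having an odd cover of size $1$.

The first step of the next proof, in which we classify sets by how they meet the cells of a partition, follows the approach to $f_r(n)$ in~\cite{lmt,leadertan2}.

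\begin{lemma}\label{lemma_assemble}
 Let $t$, $k$ and $w$ be positive integers, let $d\ge3$ be odd, and let $n=kwd$. Then
 $$b_{2s}(n)\le\frac1t\binom ws\Bigl(\frac{d+1}2\Bigr)^sb(tP_k)+O\Bigl(\frac{n^s}d+\frac{tn^s}w\Bigr).$$
\end{lemma}
\begin{proof}
 Split the vertices into $p=kw$ \emph{cells} of size $d$, and arrange the cells in $w$ \emph{rows} of $k$ cells each. Call a $2s$-set \emph{typical} if it has two points in each of $s$ cells, and these cells lie in different rows.

 We first deal with the sets that are not typical. Say that a cell is \emph{heavy} for a set if it contains at least two points of that set. Consider the $2s$-sets that have $q$ prescribed heavy cells, and meet them in prescribed numbers $r_1,\ldots,r_q\ge2$ of points. Put $u=2s-\sum r_i$ and $h=\sum\lfloor r_i/2\rfloor$. These sets form the product of $K_d^{(r_1)},\ldots,K_d^{(r_q)}$ and a blow-up of $K_{p-q}^{(u)}$. By~\eqref{eqn_crude}, they have an odd cover of size at most $d^hp^{\lfloor u/2\rfloor}$.

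 There are $O(1)$ possible sequences $r_1,\ldots,r_q$, and for each there are at most $p^q$ choices of the heavy cells. Note that $q\le h$ and $2h+u\le2s$. If $h<s$, then the total cost is $O(d^{s-1}p^s)=O(n^s/d)$. If $h=s$ and $q<s$, then $u=0$ and the total cost is $O(d^sp^{s-1})=O(n^s/w)$. If $h=q=s$, then every $r_i$ is $2$, and the sets fail to be typical only when two of the heavy cells share a row. There are at most $kp^{s-1}$ such choices of cells, so the total cost is again $O(n^s/w)$.

 We now turn to the typical sets. Put $m=(d+1)/2$, and use~\eqref{eqn_graph} to fix an odd cover of size $m$ of the complete graph on each cell. For a row $\rho\in[w]$ and for $c\in[m]$, let $B(\rho,c)$ be the sum, over the cells in row $\rho$, of the $c$th member of the cover of that cell. This graph is a blow-up of a matching with $k$ edges. For $U=\{\rho_1<\cdots<\rho_s\}\subset[w]$ and $\mathbf c\in[m]^s$, put
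 $$W(U,\mathbf c)=\prod_{j=1}^sB(\rho_j,c_j).$$
 Then $W(U,\mathbf c)$ is a blow-up of $P_k$ that uses only the rows in $U$, and the hypergraph of typical sets is $\sum_{U,\mathbf c}W(U,\mathbf c)$.

 From the $s$-subsets of $[w]$, remove families of $t$ pairwise disjoint sets for as long as possible. We obtain at most $\binom ws/t$ families. For each family $\mathcal U$ and each $\mathbf c$, the sum $\sum_{U\in\mathcal U}W(U,\mathbf c)$ is a blow-up of $tP_k$, and so has an odd cover of size at most $b(tP_k)$. This accounts for the main term.

 Among the $s$-subsets that remain, a maximal pairwise disjoint family has fewer than $t$ members, and every remaining set meets its union. So at most $stw^{s-1}$ sets remain. Using $b(P_k)\le k^s$, their terms cost at most $stw^{s-1}m^sk^s=O(tn^s/w)$ in total.
\end{proof}

We can now prove our main result.

\begin{thm}\label{theorem_main}
 Let $r\ge4$ and $s=\lfloor r/2\rfloor$. Then there is a $\delta>0$ such that
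 $$b_r(n)=\frac1{\binom{2s}s}\binom ns+O(n^{s-\delta}).$$
\end{thm}
\begin{proof}
 By Lemma~\ref{lemma_odd} we may assume that $r=2s$, and by Lemma~\ref{lemma_lower} we need only prove the upper bound.

 Let $n$ be large, let $N$ be the largest power of $7$ not exceeding $n^{1/(24s^2)}$, and take $t$ and $k$ from Theorem~\ref{theorem_matchings}. Then $t\le n^{1/96}$ and $k\le n^{1/2}$. Put $w=\lfloor n^{1/4}\rfloor$, and let $d$ be the least odd integer with $kwd\ge n$. Then $d\ge n^{1/4}$ and $kwd=n+O(n^{3/4})$. Deleting vertices does not increase the odd cover number, so Lemma~\ref{lemma_assemble} gives
 \begin{align*}
  b_{2s}(n)&\le\frac1t\cdot\frac{w^s}{s!}\Bigl(\frac{d+1}2\Bigr)^s\bigl(1+O(N^{-\eta})\bigr)\frac{2^s}\kappa\,tk^s+O(n^{s-1/5})\\
  &=\bigl(1+O(N^{-\eta})\bigr)\frac{(kw(d+1))^s}{\kappa\,s!}+O(n^{s-1/5})\\
  &=\frac1\kappa\binom ns+O(n^{s-\delta}),
 \end{align*}
 where $\delta=\eta/(24s^2)<1/5$.
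\end{proof}

The same formula holds for $r=2$ and $r=3$, by~\eqref{eqn_graph}, monotonicity in $n$ and Lemma~\ref{lemma_odd}. Comparing it with Alon's bound~\eqref{eqn_alon}, we obtain the answer to the question from~\cite{buchanan}.

\begin{corollary}
 For every $r\ge2$ we have $b_r(n)\le(1/2+o(1))f_r(n)$. In particular, $b_r(n)<f_r(n)$ for all sufficiently large $n$.
\end{corollary}

Our construction depends on cancellation, so it gives no new upper bound on $f_r(n)$. It also leaves open the exact value of $b_r(n)$ for $r\ge4$. The value of $\delta$ that we obtain is very small, and we have made no attempt to optimise it, whereas the error term in the lower bound is only $O(n^{s-1})$. What is the true order of the error? In the first open case, is $b_4(n)=n^2/12+O(n)$?

\end{document}
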